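\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Spectral gap of the quantum Kawasaki dynamics]{Diffusive spectral gap of the quantum Kawasaki dynamics in one dimension at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that particle-conserving thermal Lindblad dynamics on a chain of $L$ qubits have relaxation time of order $L^2$. The result holds for arbitrary non-commuting, finite-range interactions that conserve the particle number, at every positive temperature, uniformly in the number of particles, and without translation invariance. It is a quantum counterpart, in one dimension, of the theorem of Lu and Yau on the Kawasaki dynamics. The proof combines a martingale decomposition with a second-order equivalence of ensembles that is applied on all dyadic scales.
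\end{abstract}

\maketitle

\section{Introduction}

A basic question of statistical mechanics is how long a large system in contact with a heat bath needs to reach equilibrium. The answer depends on what the bath can exchange with the system. If it can create and destroy particles, then away from phase transitions the relaxation time should be bounded in the volume. If it only exchanges energy, as phonons do with electrons, an excess of particles has to diffuse through the sample, which should take a time of order $L^2$ in a sample of length $L$. \\

For classical lattice gases the two situations are modeled by the Glauber and the Kawasaki dynamics. Lu and Yau~\cite{LY93} proved that the Kawasaki dynamics has a spectral gap of order $L^{-2}$ under a mixing condition, and a second proof was given by Cancrini and Martinelli~\cite{CM00}. For a gas in a disordered external field we refer to~\cite{Qua06}. \\

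For quantum systems, the non-conservative case is by now well understood in one dimension. Commuting Hamiltonians and the generator of Davies~\cite{Dav74} were treated in~\cite{KB16}. For non-commuting Hamiltonians, Chen, Kastoryano and Gily\'en~\cite{CKG23} constructed a quasi-local Lindbladian satisfying detailed balance. It has a uniform gap at high temperature~\cite{RSA24}, and Bergamaschi and Chen~\cite{BC25} proved a uniform gap for spin chains at every temperature. Very recently, rapid mixing and modified logarithmic Sobolev inequalities were obtained for this and related dynamics on chains (see~\cite{CPS26,CD26,GGW26,Kim26,RS26}). All these results use updates that change the number of particles. \\

Much less is known in the conservative case. Diffusive relaxation has been found, numerically and in solvable cases, for chains with dephasing noise (cf.~\cite{CB13,Zni15}), and a diffusive gap was recently proved for a symmetric random circuit~\cite{LZ26}. These models are at infinite temperature. We are not aware of a quantum version of the Lu--Yau theorem for non-commuting chains at arbitrary temperature. \\

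In this article we prove such a theorem. For every finite-range, number-conserving Hamiltonian on a chain of qubits, the Lindbladian of~\cite{CKG23} with number-conserving couplings has a gap of exact order $L^{-2}$ in each non-trivial sector, under a natural non-degeneracy condition on the couplings. The constants do not depend on the number of particles. One example is the XXZ chain in an arbitrary bounded longitudinal field, at any temperature, with each spin coupled to the bath only through its $z$-component. The lower bound also holds for the Davies generator. \\

There are three main difficulties. First, a quantum Gibbs state cannot be conditioned on a boundary configuration. Second, the classical proofs move a particle over a long distance along a path of configurations. Without translation invariance the path has to depend on the configuration (cf.~\cite{Qua06}), and we have no non-commutative version of this argument. Third, the induction on the volume produces subsystems of every density, so the equivalence of ensembles is needed uniformly, down to a single particle. \\

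For the first difficulty we use, as in~\cite{BC25}, a form built from commutators and the orthogonal projections onto its local kernels. We compare $H$ with an auxiliary Hamiltonian in which the interactions between blocks are deleted, as is done for classical canonical ensembles in~\cite{KMN20}. By the estimates of Araki~\cite{Ara69}, each cut costs a constant factor. The martingale decomposition of~\cite{LY93} needs one cut per increment, so these factors do not accumulate. \\

For the second difficulty we do not use paths at all. We construct local observables whose expectations respond in the same way, to first order, to a change of the chemical potential. The difference of two of them has a projection of size $1/\ell$, rather than $1/\sqrt\ell$, onto the particle number of a surrounding block of length $\ell$. Summing this gain over dyadic scales replaces the moving particle lemma. Related dyadic arguments for classical particle systems appear in~\cite{GJ14,GGM22}. \\

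The third difficulty is handled by analyticity in the fugacity, up to and including the empty and the full chain. We obtain it from a cluster expansion on large blocks in the spirit of~\cite{OP90}, whose input is the decay of correlations proved in~\cite{BC25}. \\

The following questions remain open:
\begin{itemize}
\item Does a modified logarithmic Sobolev inequality hold with constant of order $L^{-2}$? Our result bounds the worst-case mixing time only by $O(L^3)$.
\item Can one treat several conserved charges, or a non-abelian symmetry?
\item Can the gap be used to derive a hydrodynamic limit?
\end{itemize}

Section~\ref{s:setting} contains the model and the main results. In Section~\ref{s:decomp} we set up the decomposition and state two key ingredients, which are proved in Sections~\ref{s:gce} and~\ref{s:ee}. The Poincar\'e inequality is proved in Section~\ref{s:poincare} and the spectral gap in Section~\ref{s:gap}. Appendix~\ref{a:known} states the locality estimates that we quote.

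\section*{Conventions and Notation}

\begin{itemize}
\item A constant is uniform if it depends only on the parameters $R$ and $J$ of Section~\ref{s:model} and, in statements about the dynamics, on $K$. The letters $C$ and $c$ denote positive uniform constants that may change at each occurrence.
\item We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$.
\item $(\varepsilon_d)_{d\ge0}$ denotes a uniform sequence that decays faster than any exponential. It may also change at each occurrence.
\item $\|\cdot\|_\infty$ is the operator norm.
\item An operator has \emph{size} $r\ge1$ if it is a product of operators supported on disjoint intervals with at most $r$ sites in total.
\item An operator is \emph{neutral} if it commutes with the total number of particles.
\end{itemize}

\section{Setting and main results}\label{s:setting}

\subsection{The model}\label{s:model}

Let $\Lambda\subset\mathbb Z$ be an interval of $L$ sites. Each site carries a copy of $\mathbb C^2$ with basis $|0\rangle,|1\rangle$. We put $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$ and $n_x=\sigma_x^+\sigma_x^-$, and we denote by $s_x$ the unitary that swaps the sites $x$ and $x+1$. For $I\subset\Lambda$, let $N_I=\sum_{x\in I}n_x$ and let $\Pi^I_k$ be the projection onto $\{N_I=k\}$. The index $I=\Lambda$ is omitted. The Hamiltonian is
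\begin{equation}\label{e:H}
H=\sum_{S}h_S,\qquad \|h_S\|_\infty\le J,
\end{equation}
where $S$ runs over the intervals in $\Lambda$ with at most $R$ sites, and $h_S$ is self-adjoint, neutral and supported on $S$. The inverse temperature is absorbed in $H$, and $J$ is an arbitrary finite number. By the Jordan--Wigner transformation, the model includes spinless fermions. We write $H_I=\sum_{S\subset I}h_S$.

The canonical ensemble with $m$ particles and the grand canonical ensemble with parameter $q\in[0,1]$ are the states
\[
\rho_{\Lambda,m}(O)=\frac{\Tr(\Pi_me^{-H}O)}{Z_\Lambda(m)},\qquad
\mu_{\Lambda,q}(O)=\frac{\Tr\big(q^N(1-q)^{L-N}e^{-H}O\big)}{\Xi_\Lambda(q)},
\]
where $Z_\Lambda(m)$ and $\Xi_\Lambda(q)$ are the normalizations. For $I\subset\Lambda$ they are defined with $H_I$. Operators are equipped with the unnormalized Kubo--Martin--Schwinger (KMS) inner product
\[
\langle X,Y\rangle=\Tr\big(e^{-H/2}X^*e^{-H/2}Y\big),\qquad \|X\|^2=\langle X,X\rangle .
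\]
For an interval $I\subset\Lambda$ we define
\[
\cD_I(X)=\sum_{x\in I}\|[n_x,X]\|^2+\sum_{x,x+1\in I}\|[s_x,X]\|^2,\qquad \cD=\cD_\Lambda .
\]
Our first result is a Poincar\'e inequality for the canonical ensembles.

\begin{theorem}\label{t:poincare}
There is a constant $C=C(R,J)$ such that for every $L$, every Hamiltonian~\eqref{e:H} and every operator $X$,
\[
\Big\|X-\sum_{m=0}^L\rho_{\Lambda,m}(X)\Pi_m\Big\|^2\le CL^2\,\cD(X).
\]
\end{theorem}

\subsection{Spectral gap of the quantum Kawasaki dynamics}

The chain is coupled to the bath through self-adjoint, neutral operators $A_a$ with $\|A_a\|_\infty\le1$. We assume the following for some constant $K$.
\begin{itemize}
\item[(L)] Each $A_a$ is supported on an interval of at most $K$ sites, and each site belongs to at most $K$ of these intervals.
\item[(G)] Each of $n_x$ and $s_x$ is a linear combination, with coefficients bounded by $K$, of at most $K$ products of at most $K$ factors. Each factor is $1$, $A_a$ or $[H,A_a]$, with the interval of $A_a$ within distance $K$ of $x$.
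\end{itemize}

\begin{remark}\label{r:examples}
The family $\{n_x,s_x\}$ satisfies \textup{(L)} and \textup{(G)} for every $H$. The family $\{n_x\}$ alone suffices if
\[
H=\sum_x\big(t_x\sigma_x^+\sigma_{x+1}^-+\bar t_x\sigma_x^-\sigma_{x+1}^+\big)+V,
\]
where $V$ is diagonal in the occupation basis and the $|t_x|$ are bounded below. Indeed, $(1-n_{x+1})[n_x,H]n_{x+1}=t_x\sigma_x^+\sigma_{x+1}^-$.
\end{remark}

Let $Q(t)=e^{itH}Qe^{-itH}=\sum_\nu e^{i\nu t}Q_\nu$, where $\nu$ runs over the differences of eigenvalues of $H$. With $f(t)=(2/\pi)^{1/4}e^{-t^2}$, put
\[
\hat A_a(\omega)=\frac1{\sqrt{2\pi}}\int f(t)e^{-i\omega t}A_a(t)\,dt .
\]
Let $\gamma(\omega)$ be the Gaussian weight $e^{-(\omega+1)^2/2}$ or the Metropolis weight $e^{-\max(\omega+1/2,0)}$. In the Heisenberg picture, the Lindbladian of~\cite{CKG23} is
\[
\cL X=i[\Theta,X]+\sum_a\int\gamma(\omega)\Big(\hat A_a(\omega)^*X\hat A_a(\omega)-\tfrac12\{\hat A_a(\omega)^*\hat A_a(\omega),X\}\Big)d\omega,
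\]
where $\Theta=\frac i2\sum_{a,\nu}\tanh(\nu/4)\int\gamma(\omega)\big(\hat A_a(\omega)^*\hat A_a(\omega)\big)_\nu\,d\omega$. It is self-adjoint for the KMS inner product. Its Dirichlet form is (see~\cite{RSA24,CR25})
\begin{equation}\label{e:form}
\cE(X):=-\langle X,\cL X\rangle=\sum_a\iint\frac{\gamma(\omega-\frac12)\,e^{\omega/2-1/8}}{\cosh(2\pi t)}\,\big\|[\hat A_a(\omega)(t),X]\big\|^2\,d\omega\,dt .
\end{equation}
Since the couplings are neutral, the dynamics preserves the number of particles, and we call it the quantum Kawasaki dynamics. Its gap in the sector with $m$ particles is
\[
\gap_m(\cL)=\inf\big\{\cE(X)/\|X\|^2:\ X=\Pi_mX\Pi_m\neq0,\ \rho_{\Lambda,m}(X)=0\big\}.
\]

\begin{theorem}\label{t:gap}
Assume \textup{(L)} and \textup{(G)}. There is a constant $C=C(R,J,K)$ such that for all $L\ge2$ and $1\le m\le L-1$,
\[
\frac1{CL^2}\le\gap_m(\cL)\le\frac C{L^2}.
\]
\end{theorem}

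The eigenvalues of the density matrix of $\rho_{\Lambda,m}$ on its sector are at least $e^{-CL}$. Hence, starting from any state with $m$ particles, the trace distance to $\rho_{\Lambda,m}$ at time $t$ is at most $\exp(CL-ct/L^2)$.

\begin{corollary}\label{c:davies}
Assume \textup{(L)} and \textup{(G)}, and consider the Davies generator
\[
\cL_DX=\sum_{a,\nu}\gamma_D(\nu)\big(A_{a,\nu}^*XA_{a,\nu}-\tfrac12\{A_{a,\nu}^*A_{a,\nu},X\}\big),\qquad\gamma_D(-\nu)=e^\nu\gamma_D(\nu).
\]
If $\gamma_D(\nu)e^{\nu/2}\ge\gamma_0e^{-\nu^2/4}$ for all $\nu$, then $\gap_m(\cL_D)\gtrsim\gamma_0L^{-2}$ for $1\le m\le L-1$.
\end{corollary}

\section{Multi-scale decomposition}\label{s:decomp}

\subsection{Cutting the chain}

To \emph{cut} the bond $\{x,x+1\}$ means to delete from $H$ all $h_S$ with $S\supset\{x,x+1\}$. The result is again of the form~\eqref{e:H}. Objects built from a cut Hamiltonian $H'$ carry a prime.

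\begin{lemma}\label{l:cut}
Let $H'$ arise from $H$ by at most two cuts.
\begin{itemize}
\item[(i)] If $Q$ is supported on $r$ sites, then $\|QX\|+\|XQ\|\le C^r\|Q\|_\infty\|X\|$.
\item[(ii)] For $0\le s\le1$ we have $e^{-sH}e^{sH'}=\sum_{d\ge0}F_d$. Here $F_d$ is neutral, $\|F_d\|_\infty\le\varepsilon_d$, and $F_d$ is supported on, and determined by the interactions among, the $d$ sites on either side of the cuts. The same holds with $H$ and $H'$ exchanged.
\item[(iii)] $\|X\|\sim\|X\|'$, and $ce^{-H'}\le e^{-H}\le Ce^{-H'}$.
\item[(iv)] If $\xi,\xi'\in\{0,1\}^\Lambda$ differ at one site, then $\langle\xi|e^{-H}|\xi\rangle\sim\langle\xi'|e^{-H}|\xi'\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
These are standard consequences of Lemma~\ref{l:araki}. The norm $\|X\|$ is the Hilbert--Schmidt norm of $e^{-H/4}Xe^{-H/4}$. Expanding $Q$ in products of one-site matrix units gives $\|e^{\mp H/4}Qe^{\pm H/4}\|_\infty\le C^r\|Q\|_\infty$, hence (i).

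For (ii) it suffices to treat one cut. Let $S_d$ consist of the $d$ sites on either side of it, and let $F^d(s)=e^{-sH_{S_d}}e^{sH'_{S_d}}$. For $d\ge R$,
\[
\partial_sF^d=-e^{-sH_{S_d}}(H-H')e^{sH_{S_d}}F^d .
\]
By Lemma~\ref{l:araki} and Gronwall's inequality, $F^d$ is uniformly bounded and $F_d=F^d-F^{d-1}$ has norm at most $\varepsilon_d$. Part (iii) follows from (ii) with $s=\frac14$ and $s=\frac12$. For (iv), cut the two bonds at the site in question.
\end{proof}

Part (iv) implies
\begin{equation}\label{e:fe1}
\mu_{\Lambda,q}(n_x)\sim q,\qquad\mu_{\Lambda,q}(1-n_x)\sim1-q,\qquad\mu_{\Lambda,q}\Big(\prod_{x\in S}n_x\Big)\le(Cq)^{|S|}.
\end{equation}
It also implies, for each pattern $\xi$ with $j$ particles on a set $S$ of $r$ sites,
\begin{equation}\label{e:fe2}
C^{-r}\,\frac{(m)_j(L-m)_{r-j}}{(L)_r}\le\rho_{\Lambda,m}\big(|\xi\rangle\langle\xi|\big)\le C^r\,\frac{(m)_j(L-m)_{r-j}}{(L)_r},
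\end{equation}
where $(m)_j$ is the falling factorial. Indeed, an injection $S\to\Lambda$ extends to a permutation that moves at most $2r$ sites. So transporting the pattern changes its probability by a factor of at most $C^r$, and the average over all injections is the fraction in~\eqref{e:fe2}. \\

For an interval $I\subset\Lambda$, let $\cK_I$ be the algebra of all operators $\sum_k\Pi_k^I\otimes X_k$, with $X_k$ acting on $\Lambda\setminus I$. Let $P_I$ be the KMS-orthogonal projection onto $\cK_I$, and let $P_\emptyset$ be the identity. The algebras decrease as $I$ grows, and $P_\Lambda X=\sum_m\rho_{\Lambda,m}(X)\Pi_m$. The algebra $\cK_I$ is the commutant of the neutral operators on $I$, and these are generated by the $n_x$ and $s_x$. Thus $\cK_I$ is the kernel of $\cD_I$. Since $\Pi_m\in\cK_I$, the projection $P_I$ commutes with the orthogonal projections $X\mapsto\Pi_mX\Pi_{m'}$.

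Let $W(L)$ be the smallest constant such that $\|X-P_\Lambda X\|^2\le W(L)\cD(X)$ for all $X$ and all Hamiltonians~\eqref{e:H} on $L$ sites. It is finite, because the KMS norm is within a factor $e^{CL}$ of the Hilbert--Schmidt norm. For real $t\ge1$ put
\[
w(t)=\max\big\{1,\ \max_{\ell\le t}W(\ell)/\ell^2\big\}.
\]
Theorem~\ref{t:poincare} states that $w$ is bounded.

\begin{lemma}\label{l:local}
For every interval $I\subset\Lambda$ we have $\|X-P_IX\|^2\lesssim|I|^2w(|I|)\,\cD_I(X)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:local}]
Cut at the ends of $I$. The inner product becomes a tensor product, so the inequality for the chain $I$ gives $\|X-P_I'X\|'^2\le W(|I|)\cD_I'(X)$. Now use $\|X-P_IX\|\le\|X-P_I'X\|$ and Lemma~\ref{l:cut}(iii).
\end{proof}

\subsection{Key ingredients: analyticity and equivalence of ensembles}

The first ingredient concerns $\mu_{\Lambda,q}$ for complex $q$. We write $\chi=q(1-q)$ and $\varrho_\Lambda(q)=\mu_{\Lambda,q}(N)/L$.

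\begin{proposition}\label{p:gce}
There is a uniform $\delta>0$ such that the following holds on $\Omega=\{q\in\mathbb C:\dist(q,[0,1])<2\delta\}$.
\begin{itemize}
\item[(a)] $\Xi_\Lambda(q)\ne0$, and $|\mu_{\Lambda,q}(O)|\le C^r\|O\|_\infty$ for $O$ of size $r$.
\item[(b)] Let $Y$ and $G$ be supported in an interval $I\subset\Lambda$ and have sizes $r$ and $r'$. If the support of $Y$ has distance at least $d\ge1$ from $\Lambda\setminus I$ and from the support of $G$, then
\[
|\mu_{I,q}(YG)-\mu_{\Lambda,q}(Y)\mu_{I,q}(G)|\le C^{r+r'}e^{-cd}\|Y\|_\infty\|G\|_\infty .
\]
\item[(c)] Let $a>0$, $q\in(0,1)$, $|\theta|\le\pi$ and $\chi|\theta|\ge a$. Then $|\mu_{\Lambda,q}(e^{i\theta N}O)|\le C^re^{-cL}\|O\|_\infty$ for $O$ of size $r$, with constants that also depend on $a$.
\item[(d)] $\varrho_\Lambda'(q)\sim1$ for $q\in[0,1]$.
\end{itemize}
\end{proposition}

For the second ingredient fix $1\le m\le L/2$, and define $p$ by $\mu_{\Lambda,p}(N)=m$. By (d), $p\sim m/L$ and $1-p\sim1$. For neutral operators put
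\[
\langle Y,X\rangle_m=\frac{\langle Y\Pi_m,X\Pi_m\rangle}{Z_\Lambda(m)},\qquad\|Y\|_m^2=\langle Y,Y\rangle_m,\qquad|Y|_p=\|Yp^{N/2}\|_\infty .
\]
If $Y$ is supported on an interval $S$ of $r$ sites and $Y_j=Y\Pi_j^S$, then $|Y|_p=\max_jp^{j/2}\|Y_j\|_\infty$. In an eigenbasis of $H$, the inequality between geometric and arithmetic means gives
\begin{equation}\label{e:amgm}
\|Y\|_m^2\le\tfrac12\rho_{\Lambda,m}(Y^*Y+YY^*).
\end{equation}
Together with~\eqref{e:fe2}, this shows that
\begin{equation}\label{e:normp}
\|Y\|_m\le C^r|Y|_p .
\end{equation}

\begin{proposition}[Second-order equivalence of ensembles]\label{p:ee}
Let $I\subset\Lambda$ be an interval of length $\ell\le L/2$. Let $Y=Y^1+Y^2$, where each $Y^\alpha$ is neutral and is supported on an interval in $I$ with at most $r$ sites and at distance at least $\ell/8$ from $\Lambda\setminus I$. If the function $q\mapsto\mu_{\Lambda,q}(Y)$ and its derivative vanish at $p$, then
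\[
\|P_IY\|_m\le\frac{C^r}{\ell}\big(|Y^1|_p+|Y^2|_p\big).
\]
\end{proposition}

\section{Grand canonical ensemble: proof of Proposition~\ref{p:gce}}\label{s:gce}

We start with a weak bound on the characteristic function of $N$. It rests on a quantum form of the particle insertion identity of Widom~\cite{Wid63}.

\begin{lemma}\label{l:widom}
Let $a>0$, $q\in[a,1-a]$ and $0<|\theta|\le\pi$. If $O$ acts trivially on an interval $S\subset\Lambda$, then
\[
|\mu_{\Lambda,q}(e^{i\theta N}O)|\le\frac{C_a\|O\|_\infty}{|\theta|\sqrt{|S|}} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:widom}]
Write $\mu=\mu_{\Lambda,q}$ and $z=q/(1-q)$. The operator $E_x=e^H\sigma_x^+e^{-H}\sigma_x^-$ is neutral. Since $u^N\sigma_x^+=u\,\sigma_x^+u^N$, cyclicity of the trace gives, for $x\in S$,
\[
\mu\big(E_xe^{i\theta N}O\big)=ze^{i\theta}\mu\big((1-n_x)e^{i\theta N}O\big).
\]
Let $\bar E$ and $\bar V$ be the averages of $E_x$ and $1-n_x$ over $S$. By~\eqref{e:fe1}, $v=\mu(\bar V)\ge c_a$. The identity with $\theta=0$ and $O=1$ gives $\mu(\bar E)=zv$. By Lemmas~\ref{l:araki} and~\ref{l:cluster}, both $Q=\bar E-zv$ and $Q=\bar V-v$ satisfy $\mu(QQ^*)\le C_a/|S|$. Averaging the identity over $S$ and using the Cauchy--Schwarz inequality, we get
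\[
zv\,|1-e^{i\theta}|\,|\mu(e^{i\theta N}O)|\le C_a\|O\|_\infty|S|^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gce}]
By compactness, it suffices to prove (a) and (b) in a disc around each $q_*\in[0,1]$, with radius and constants independent of $\Lambda$ and $H$. We use a small parameter $\tau$ and integers $d_0$ and $b>2d_0+R$, chosen in this order. Until $\tau$ is fixed, the constants $C$ do not depend on these parameters. \\

\textbf{Step 1.} Decoupling the blocks. \\

Cut $\Lambda$ at the multiples of $b$ into blocks $B_1,\dots,B_M$. Only the two end blocks can be shorter than $b$. Let $H^{[i]}$ be the Hamiltonian in which the first $i$ cuts are restored, and put $F_i=e^{H^{[i-1]}}e^{-H^{[i]}}$. For $q$ near $q_*$ all $\Xi_{B_i}(q)$ are non-zero, and
\begin{equation}\label{e:product}
\Tr\big(q^N(1-q)^{L-N}e^{-H}O\big)=\prod_i\Xi_{B_i}(q)\cdot\Big(\bigotimes_i\mu_{B_i,q}\Big)(F_1\cdots F_{M-1}O).
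\end{equation}
Expand $F_i$ by Lemma~\ref{l:cut}(ii). Let $F_i^0$ be the sum of the terms with $d\le d_0$. For $s\ge1$, let $F_i^s$ be the sum of the remaining terms with $(s-1)b<d\le sb$. We say that $F_i^s$ \emph{covers} the $s$ blocks on either side of the $i$-th cut. For $d_0$ large,
\[
\|F_i^0\|_\infty\le C,\qquad\|F_i^s\|_\infty\le\tau^{4s}\quad(s\ge1).
\]
The number $\alpha_i=(\mu_{B_i,q_*}\otimes\mu_{B_{i+1},q_*})(F_i^0)$ differs from $\Xi_{B_i\cup B_{i+1}}(q_*)/(\Xi_{B_i}(q_*)\Xi_{B_{i+1}}(q_*))$ by at most $\sum_{d>d_0}\varepsilon_d$. By Lemma~\ref{l:cut}(iii), $|\alpha_i|\ge c$ for $d_0$ large. \\

\textbf{Step 2.} Polymer representation. \\

Choose one term $F_i^{s_i}$ for each $i$ in~\eqref{e:product}. Call a block \emph{covered} if some $F_i^{s_i}$ covers it or if it meets the support of $O$. On an uncovered interior block $B$, the operator acts only on the first $d_0$ and the last $d_0$ sites. On these sites we write
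\[
\mu_{B,q}=\mu^{\rm left}_{B,q_*}\otimes\mu^{\rm right}_{B,q_*}+\Delta_B,
\]
where the first term is the product of the two marginals. On an uncovered end block we write $\mu_{B,q}=\mu_{B,q_*}+\Delta_B$. By Lemma~\ref{l:cluster}, the functional $\Delta_B$ has norm at most $\tau/2$ at $q=q_*$ if $b$ is large. (For $q_*\in\{0,1\}$ it vanishes.) Since $b$ is fixed, for $q$ near $q_*$ the norm of $\Delta_B$ is at most $\tau$ and that of $\mu_{B,q}$ is at most $2$.

Expand these sums as well. Call a block \emph{bad} if it is covered or carries $\Delta_B$, and call a maximal interval of bad blocks a \emph{polymer}. Each term factorizes across every block that is not bad, and a cut between two such blocks contributes $\alpha_i$. Hence~\eqref{e:product} equals
\[
\prod_i\Xi_{B_i}(q)\cdot\prod_i\alpha_i\cdot\sum_{\Gamma}\prod_{\gamma\in\Gamma}\zeta_O(\gamma).
\]
Here $\Gamma$ runs over the families of disjoint, non-adjacent intervals of blocks that together contain the support of $O$. The activity $\zeta_O(\gamma)$ is the sum of the factors belonging to $\gamma$, divided by the $\alpha_i$ of the cuts in $\gamma$ and at its ends. If $\gamma$ does not meet the support of $O$, it equals the activity $\zeta(\gamma)$ in the absence of $O$.

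A term $F_i^s$ covers at most $2s$ blocks. So its norm provides a factor $\tau$ for each of them, and a summable factor $\tau^{2s}$ remains. Normalizing the factors of $O$, we find
\begin{equation}\label{e:activity}
|\zeta_O(\gamma)|\le(C\tau)^{|\gamma|}\,\tau^{-r(\gamma)},
\end{equation}
where $|\gamma|$ is the number of blocks in $\gamma$, and $r(\gamma)$ of them meet the support of $O$. \\

\textbf{Step 3.} Proof of (a) and (b). \\

Fix $\tau$ small. By the theorem of Koteck\'y and Preiss~\cite{KP86}, the partition function of any set of polymers with activities $\zeta$ is $\exp(\sum_{\mathcal C}\Psi(\mathcal C))$. The sum is over the clusters formed from that set, $\Psi(\mathcal C)$ depends only on the activities in $\mathcal C$, and
\[
\sum_{\mathcal C\ni B}|\Psi(\mathcal C)|e^{|\mathcal C|}\le1\qquad\text{for each block }B,
\]
where $|\mathcal C|$ is the number of blocks in $\mathcal C$. Thus $\Xi_\Lambda(q)\neq0$, and
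\begin{equation}\label{e:clusterexp}
\mu_{\Lambda,q}(O)=\sum_\Gamma\prod_{\gamma\in\Gamma}\zeta_O(\gamma)\,\exp\Big(-\sum_{\mathcal C\text{ touching }\Gamma}\Psi(\mathcal C)\Big),
\end{equation}
where now every member of $\Gamma$ meets the support of $O$. The exponential is at most $e^{3|\Gamma|}$, with $|\Gamma|=\sum_\gamma|\gamma|$. By~\eqref{e:activity}, the sum of the absolute values of the terms is at most $C^r$, even with an extra weight $e^{|\Gamma|}$. This proves (a).

In (b) we may assume $d\ge100b$, since otherwise it follows from (a). Apply~\eqref{e:clusterexp} to the three expectations in (b). Keep only the polymers that extend at most $d/(10b)$ blocks beyond the supports, and the clusters with at most $d/(10b)$ blocks. The error is at most $C^{r+r'}e^{-cd}$. In the truncated sum for $\mu_{I,q}(YG)$, no polymer or cluster connects $Y$ to $G$, so this sum is the product of the truncated sums for $Y$ and for $G$. The sum for $Y$ involves only blocks away from $\Lambda\setminus I$, where the activities for $I$ and for $\Lambda$ coincide. This proves (b). \\

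\textbf{Step 4.} Proof of (c) and (d). \\

Under the assumptions of (c), $q\in[a/\pi,1-a/\pi]$ and $|\theta|\ge4a$. With $e^{i\theta N}$ inserted, \eqref{e:product} holds with the functionals $\mu_{B,q}(e^{i\theta N_B}\,\cdot\,)$, whose norms are at most one. By Lemma~\ref{l:widom}, for $b$ large the norm is at most $\tau$ on the outer $2d_0$ sites of an interior block. So every uncovered interior block provides a factor $\tau$. As in Step 2, the last factor in~\eqref{e:product} is then at most $(C\tau)^M\tau^{-r-2}\|O\|_\infty$. By Lemma~\ref{l:cut}(iii), $\Xi_\Lambda(q)\ge C^{-M}\prod_i\Xi_{B_i}(q)$. Both constants $C$ are independent of $\tau$, so a small $\tau$ gives (c).

By (a) and Cauchy's estimates, $\varrho_\Lambda'$ and $\varrho_\Lambda''$ are uniformly bounded on $[0,1]$. By~\eqref{e:fe1}, $\varrho_\Lambda'(0)\gtrsim1$ and $\varrho_\Lambda'(1)\gtrsim1$. This gives (d) near the endpoints. Away from them we use $L\chi\varrho_\Lambda'(q)=\var_{\mu_{\Lambda,q}}(N)$. For large $L$, Lemma~\ref{l:widom} with $\theta=C/\sqrt L$ gives
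\[
\tfrac12\ge|\mu_{\Lambda,q}(e^{i\theta N})|\ge1-\tfrac12\theta^2\var_{\mu_{\Lambda,q}}(N),
\]
so the variance is at least $cL$. For bounded $L$ this follows from Lemma~\ref{l:cut}(iv).
\end{proof}

\section{Equivalence of ensembles: proof of Proposition~\ref{p:ee}}\label{s:ee}

\subsection{Auxiliary lemmas}

For $q\in(0,1)$ and $|\theta|\le\pi$ put
\[
\Phi(\theta)=\mu_{\Lambda,q}(e^{i\theta N}),\qquad q(\theta)=\frac{qe^{i\theta}}{1-q+qe^{i\theta}} .
\]
Let $a$ be a small uniform constant. If $\chi|\theta|\le a$, then $|1-q+qe^{i\theta}|^2\ge1-\chi\theta^2\ge\frac12$. Therefore
\begin{equation}\label{e:tilt}
|q(\theta)-q|\le2\chi|\theta|\le\delta,\qquad\mu_{\Lambda,q}(e^{i\theta N}O)=\Phi(\theta)\,\mu_{\Lambda,q(\theta)}(O).
\end{equation}

\begin{lemma}\label{l:llt}
We have $|\Phi(\theta)|\lesssim e^{-cL\chi\theta^2}$, and $\mu_{\Lambda,q}(\Pi_k)\lesssim(L\chi)^{-1/2}$ for all $k$. If $\mu_{\Lambda,q}(N)=k\in\{1,\dots,L-1\}$, then $\mu_{\Lambda,q}(\Pi_k)\gtrsim(L\chi)^{-1/2}$.
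\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:llt}]
For $\chi|\theta|\le a$, \eqref{e:tilt} and Proposition~\ref{p:gce}(a) give
\[
\frac{\Phi'(\theta)}{\Phi(\theta)}=iL\varrho_\Lambda(q(\theta))=iL\varrho_\Lambda(q)+iL\varrho_\Lambda'(q)\,(q(\theta)-q)+O(L\chi^2\theta^2).
\]
For $\theta\ge0$ we have $\operatorname{Im}q(\theta)\ge\chi\sin\theta$. Hence $\log|\Phi(\theta)|\le-cL\chi(1-\cos\theta)+CL\chi^2|\theta|^3$, which is at most $-cL\chi\theta^2$ if $a$ is small. For the other $\theta$ we use Proposition~\ref{p:gce}(c). Fourier inversion then gives the upper bound on $\mu_{\Lambda,q}(\Pi_k)$.

Let the mean be $k$, and put $\sigma^2=L\chi\varrho_\Lambda'(q)\sim L\chi\gtrsim1$. Since $q(\theta)-q=i\chi\theta+O(\chi\theta^2)$, we have $\log\Phi(\theta)=ik\theta-\sigma^2\theta^2/2+O(\sigma^2|\theta|^3)$ for small $\theta$. By Fourier inversion and dominated convergence, $\sigma\mu_{\Lambda,q}(\Pi_k)\to(2\pi)^{-1/2}$ uniformly as $\sigma\to\infty$.

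If $\sigma$ is bounded, assume by symmetry that $q\le\frac12$. Then $k\sim Lq\sim1$. By Lemma~\ref{l:cut}(iv), the numbers $\mu_{\Lambda,q}(\Pi_i)$ with $i\le\min(2k,L)$ are comparable to each other. By Markov's inequality their sum is at least $\frac12$.
\end{proof}

\begin{lemma}\label{l:taylor}
Let $Y$ be neutral and supported on an interval $S$ of $r$ sites, with $|Y|_p\le1$. Put $\varphi_j(q)=\mu_{\Lambda,q}(Y\Pi_j^S)$. If $\dist(q,[0,1])\le\delta$, then
\[
|\varphi_j^{(i)}(q)|\le C^rp^{-j/2}|q|^{(j-i)_+},\qquad i=0,1,2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:taylor}]
By Proposition~\ref{p:gce}(a), $\varphi_j$ is analytic on $\Omega$ and bounded by $C^rp^{-j/2}$. It vanishes to order $j$ at $0$, since $\Pi_j^S\Pi_k=0$ for $k<j$. Apply the maximum principle and Cauchy's estimates to $q^{-j}\varphi_j(q)$, and recall that $j\le r$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:ee}}

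We may assume that $|Y^\alpha|_p\le1$ and $r\le\ell$. By~\eqref{e:normp} we may also assume that $\ell$ is large. Put
\[
\lambda=p\ell,\qquad\pi(k)=\mu_{I,p}(\Pi_k^I),\qquad\bar k=\mu_{I,p}(N_I)\sim\lambda,\qquad D(k)=(k-\bar k)^2+k .
\]

\textbf{Step 1.} Reduction to the canonical ensembles of $I$. \\

Cut at the ends of $I$, and write $e^{-H/2}=Fe^{-H'/2}=e^{-H'/2}F^*$. For all operators $X_1,X_2$,
\begin{equation}\label{e:transfer}
\langle X_1,X_2\rangle=\langle F^*X_1F,X_2\rangle' .
\end{equation}
Testing against $\cK_I$ and using Lemma~\ref{l:cut}(iii), we get $\|P_IY\|_m\lesssim\|P_I'(F^*YF)\|_m'$. Replace $F$ by $\tilde F=\sum_{d\le\ell/16}F_d$. By Lemma~\ref{l:cut}(i) and~\eqref{e:normp}, the error is at most $C^re^{-\ell}$. The operator $\tilde F$ commutes with $Y$, so $\tilde F^*Y\tilde F=YG$ with $G=\tilde F^*\tilde F$. Since the primed inner product is a tensor product,
\[
P_I'(YG)=\sum_k\Pi_k^I\otimes M_k,\qquad M_k=(\rho_{I,k}\otimes\mathrm{id})(YG),
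\]
and the operators $M_k$ on $\Lambda\setminus I$ are neutral. Hence
\[
\|P_I'(YG)\|_m'^2\lesssim\sum_k\frac{Z_I(k)Z_{\Lambda\setminus I}(m-k)}{Z_\Lambda(m)}\|M_k\|_\infty^2
\sim\sum_k\pi(k)\frac{\mu_{\Lambda\setminus I,p}(\Pi^{\Lambda\setminus I}_{m-k})}{\mu_{\Lambda,p}(\Pi_m)}\|M_k\|_\infty^2 .
\]
The set $\Lambda\setminus I$ can be regarded as one chain of length at least $L/2$. By Lemma~\ref{l:llt} the last fraction is bounded. It remains to show that $k\mapsto\|M_k\|_\infty$ has norm at most $C^r/\ell$ in $L^2(\pi)$. \\

\textbf{Step 2.} A bound on $M_k$. \\

Let $Y_j$ be the sum of the $j$-particle components of $Y^1$ and $Y^2$, and let $\varphi_j(q)=\mu_{\Lambda,q}(Y_j)$. Let $\psi_j$ be the first-order Taylor polynomial of $\varphi_j$ at $p$. By assumption, $\sum_j\psi_j=0$. With $k^+=\max(k,1)$ we therefore have
\[
\sum_{j\le k^+}\varphi_j=\sum_{j\le k^+}(\varphi_j-\psi_j)-\sum_{j>k^+}\psi_j .
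\]
Here and below $j\le r$. For $\dist(q,[0,1])\le\delta$, Lemma~\ref{l:taylor} gives
\begin{equation}\label{e:phi}
\Big|\sum_{j\le k^+}\varphi_j(q)\Big|\le C^r\sum_{j\le k^+}p^{-j/2}|q-p|^2(|q|+p)^{(j-2)_+}+C^r(p+|q|)\mathbf 1_{k<r}.
\end{equation}

We can write $G=\sum_{d\le\ell/16}\sum_eG_{d,e}\otimes e$. Here $e$ runs over the at most $16^d$ matrix units on the sites of $I$ within $d$ steps of the cuts, $G_{d,e}$ acts on $\Lambda\setminus I$, and $\|G_{d,e}\|_\infty\le\varepsilon_d$. It thus suffices to estimate $\rho_{I,k}(Ye)$ up to a factor $C^d$. Since $\rho_{I,k}(Y_je)=0$ for $j>k$, we may replace $Y$ by $\tilde Y=\sum_{j\le k^+}Y_j$.

Define $q_k$ by $\mu_{I,q_k}(N_I)=k$, and let $\chi_k=q_k(1-q_k)$. By Proposition~\ref{p:gce}(d), $q_k\sim k/\ell$ and $|q_k-p|\lesssim|k-\bar k|/\ell$. For $0<k<\ell$,
\[
\rho_{I,k}(\tilde Ye)=\frac1{2\pi\mu_{I,q_k}(\Pi_k^I)}\int_{-\pi}^\pi e^{-ik\theta}\mu_{I,q_k}\big(e^{i\theta N_I}\tilde Ye\big)\,d\theta .
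\]
Where $\chi_k|\theta|>a$ we use Proposition~\ref{p:gce}(c). Elsewhere we use~\eqref{e:tilt}, then Proposition~\ref{p:gce}(a) and (b), and then~\eqref{e:phi} at $q=q_k(\theta)$. At this point $|q|\lesssim k/\ell$ and $|q-p|^2\lesssim(k-\bar k)^2/\ell^2+\chi_k^2\theta^2$. By Lemma~\ref{l:llt}, the measure $|\Phi(\theta)|\,d\theta/\mu_{I,q_k}(\Pi_k^I)$ has bounded mass, and the integral of $\chi_k^2\theta^2$ against it is $O(\chi_k/\ell)=O(k/\ell^2)$. Summing over $d$ and $e$, we obtain
\begin{equation}\label{e:Mk}
\begin{split}
C^{-r}\|M_k\|_\infty\le{}&\sum_{j\le k^+}p^{-j/2}\frac{D(k)}{\ell^2}\Big(\frac{k+\lambda}\ell\Big)^{(j-2)_+}\\
&+\frac{\lambda+k}\ell\,\mathbf 1_{k<r}+e^{-c\ell}\sum_{j\le k}p^{-j/2}.
\end{split}
\end{equation}
For $k\in\{0,\ell\}$ we have $\rho_{I,k}=\mu_{I,q_k}$, and~\eqref{e:Mk} follows without Fourier inversion. For $k=0$ the term $Y_1$ causes no exponentially small error, because $\mu_{I,0}(Y_1e)=\varphi_1(0)=0$. \\

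\textbf{Step 3.} Averaging over $k$. \\

In this step $\|\cdot\|_s$ is the norm of $L^s(\pi)$. We have
\begin{equation}\label{e:moments}
\pi(k\ge j)\le(C_0\lambda/j)^j\quad(j\ge1),\qquad\pi\big(e^{t(k-\bar k)}\big)\le e^{C\lambda t^2}\quad(|t|\le1).
\end{equation}
The first bound follows from~\eqref{e:fe1}. The second holds because the tilted law has a parameter $q\lesssim p$, so its variance is $O(\lambda)$ by Proposition~\ref{p:gce}(d). Consequently $\|D\|_4\lesssim\lambda$ if $\lambda\gtrsim1$, and $\|D\|_2+\|k\|_2\lesssim\sqrt\lambda$ if $\lambda\le1$.

The terms $j=0,1$ of the first sum in~\eqref{e:Mk} have norm at most $Cp^{-1/2}\ell^{-2}(\lambda+\sqrt\lambda)\lesssim1/\ell$. The terms $j\ge2$ have norm at most $C^j/\ell$, provided that
\begin{equation}\label{e:claim}
\big\|D(k)(k+\lambda)^{j-2}\mathbf 1_{k\ge j}\big\|_2\le C^j\lambda^{j/2}\ell^{j/2-1}.
\end{equation}
If $j\le2C_0\lambda$, then $\lambda\gtrsim1$ and $\|k\|_{4j}\lesssim\lambda+j\lesssim\lambda$. The left-hand side of~\eqref{e:claim} is then at most $C^j\lambda^{j-1}$, and we use $\lambda\le\ell$. If $j>2C_0\lambda$, its square is at most
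\[
C^j\sum_{k\ge j}k^{2j}(C_0\lambda/k)^k\le(C\lambda)^j\sum_{k\ge j}k^j2^{j-k}\le(C\lambda j)^j,
\]
and we use $j\le\ell$. This proves~\eqref{e:claim}.

The second term in~\eqref{e:Mk} has norm at most $\ell^{-1}(\lambda+r)\pi(k<r)^{1/2}$. By~\eqref{e:moments} with a small negative $t$, $\pi(k<r)\le C^re^{-c\lambda}$, so this is at most $C^r/\ell$. In the last term, for $j\ge1$,
\[
e^{-c\ell}p^{-j/2}\pi(k\ge j)^{1/2}\le e^{-c\ell}(C_0\ell/j)^{j/2}\le C^je^{-c\ell/2},
\]
and the case $j=0$ is trivial. Summing over $j\le r$ finishes the proof. \qed

\section{Poincar\'e inequality: proof of Theorem~\ref{t:poincare}}\label{s:poincare}

The main step is an estimate for the part of an operator that is seen from one end of the chain. For $t\ge1$ put
\[
\Gamma_t(L)=w(L)\log^2(2L)+L\,w(t)+\frac{L\,w(L)}t .
\]
This quantity is increasing in $L$.

\begin{lemma}\label{l:boundary}
Let $S$ consist of the first $\min(r,L)$ sites of $\Lambda$. For all $t\ge1$ and all $X$,
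\[
\|(P_{\Lambda\setminus S}-P_\Lambda)X\|^2\le C^r\,\Gamma_t(L)\,\cD(X),
\]
where $C$ does not depend on $t$.
\end{lemma}

We prove the lemma in Section~\ref{s:boundary}. Let us first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:poincare}]
Let $\Lambda=[1,L]$. Put $I_j=[j,L]$, which is empty for $j>L$, and $Y_j=(P_{I_{j+1}}-P_{I_j})X$. The projections are nested, so
\[
\|X-P_\Lambda X\|^2=\sum_{j=1}^L\|Y_j\|^2 .
\]
Fix $j$ and cut the bond $\{j-1,j\}$ if $j>1$. Since $Y_j$ is orthogonal to $\cK_{I_j}$, \eqref{e:transfer} gives
\[
\|Y_j\|^2=\langle Y_j,X-P'_{I_j}X\rangle=\sum_{d,d'}\langle F_d^*Y_jF_{d'},X-P'_{I_j}X\rangle' .
\]
With $r=\max(d,d',1)$, the operator $F_d^*Y_jF_{d'}$ lies in $\cK_{I_{j+r}}$. By Lemma~\ref{l:cut}, its primed norm is at most $\varepsilon_d\varepsilon_{d'}\|Y_j\|$. Hence
\[
\|Y_j\|\le\sum_{r\ge1}\varepsilon_r\,\|(P'_{I_{j+r}}-P'_{I_j})X\|' .
\]
The primed inner product is a tensor product, and both projections act only on the factor belonging to $I_j$. So Lemma~\ref{l:boundary} for the chain $I_j$ bounds the squared norm on the right by $C^r\Gamma_t(L)\cD'_{I_j}(X)$. Summing over $r$ gives $\|Y_j\|^2\lesssim\Gamma_t(L)\cD(X)$. Therefore $W(L)\le C_1L\,\Gamma_t(L)$ with a uniform $C_1$, that is,
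\[
\frac{W(L)}{L^2}\le C_1\Big(\frac{\log^2(2L)}L+\frac1t\Big)w(L)+C_1w(t).
\]
Fix $t$ and $L_0$ such that the coefficient of $w(L)$ is at most $\frac12$ for $L\ge L_0$. Taking the maximum over all lengths up to $L$, we obtain $w(L)\le\max\{w(L_0),\frac12w(L)+C_1w(t)\}$. Since $w(L)$ is finite, $w$ is bounded.
\end{proof}

\subsection{Proof of Lemma~\ref{l:boundary}}\label{s:boundary}

\

\textbf{Step 1.} Reduction to local observables. \\

The left-hand side is at most $L^2w(L)\cD(X)$. So we may assume that $L/r$ exceeds any given uniform constant. Both sides split into sums over the components $\Pi_mX\Pi_{m'}$. For a component with $m\ne m'$ we have $\|X\|^2\le\|[N,X]\|^2\le L\cD(X)$, which suffices. The sectors $m=0$ and $m=L$ are trivial. Exchanging particles and holes if necessary, we may assume that
\[
X=\Pi_mX\Pi_m,\qquad1\le m\le L/2,\qquad P_\Lambda X=0,\qquad\cD(X)=Z_\Lambda(m).
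\]

On this sector, every element of $\cK_{\Lambda\setminus S}$ compresses to a neutral operator $U$ on $S$ whose components $U_j=U\Pi_j^S$ vanish for $j>m$. Cutting after $S$ and using~\eqref{e:fe2} with $(m)_j\ge(m/e)^j$, we get
\[
\|U\|_m^2\ge C^{-r}\sum_j\|U_j\|_\infty^2\frac{Z_{\Lambda\setminus S}(m-j)}{Z_\Lambda(m)}\ge C^{-r}\sum_jp^j\|U_j\|_\infty^2\ge C^{-r}|U|_p^2 .
\]
By duality, it suffices to prove
\begin{equation}\label{e:goal}
|\langle U,X\rangle_m|\le C^r\,\Gamma_t(L)^{1/2}\qquad\text{if }|U|_p\le1 .
\end{equation}
Put $e_I=(\cD_I(X)/\cD(X))^{1/2}\le1$. By Lemma~\ref{l:local}, every neutral $Y$ satisfies
\begin{equation}\label{e:dual}
|\langle(1-P_I)Y,X\rangle_m|\lesssim\|Y\|_m\,|I|\sqrt{w(|I|)}\;e_I .
\end{equation}
For $I=\Lambda$, the left-hand side is $|\langle Y,X\rangle_m|$. \\

\textbf{Step 2.} Observables with the same linear response. \\

For an interval $B\subset\Lambda$, Proposition~\ref{p:gce}(b) with $Y=n_x$ and $G=1$ shows that $\mu_{\Lambda,q}(N_B)-\mu_{B,q}(N_B)$ is uniformly bounded on $\Omega$. By Cauchy's estimate and Proposition~\ref{p:gce}(d),
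\[
\kappa(B):=\partial_q\mu_{\Lambda,q}(N_B)\big|_{q=p}\ge c|B|-C .
\]
Fix a uniform integer $\ell_0$ such that $\kappa(B)\ge1$ for $|B|\ge\ell_0$.

Bisect $\Lambda$ repeatedly into nearly equal halves. The $2^i$ cells of level $i$ have length $\lfloor\ell_i\rfloor$ or $\lceil\ell_i\rceil$, where $\ell_i=2^{-i}L$ for $i\ge1$. Stop at the level $i_*\ge5$ with $\ell_0\le\ell_{i_*}<2\ell_0$, and number its cells $B_1,B_2,\dots$ from left to right. Define
\[
V_k=\frac{N_{B_k}-\mu_{\Lambda,p}(N_{B_k})}{\kappa(B_k)} .
\]
At $q=p$, the function $\mu_{\Lambda,q}(V_k)$ has value $0$ and derivative $1$. Moreover,
\begin{equation}\label{e:V}
|V_k|_p\lesssim\sqrt p,\qquad\sum_k\kappa(B_k)V_k\,\Pi_m=(N-m)\Pi_m=0 .
\end{equation}

\textbf{Step 3.} Transport across the chain. \\

We claim that for every $k$,
\begin{equation}\label{e:moving}
|\langle V_1-V_k,X\rangle_m|\lesssim\big(p\,\Gamma_t(L)\big)^{1/2}.
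\end{equation}
For a cell $B$ of level $i\ge4$, let $B^+$ be the set of sites of $\Lambda$ within distance $3\ell_i$ of $B$. Then $\ell_i/2\le|B^+|\le8\ell_i\le L/2$. Put
\[
Y_B=\sum_{j<k,\ B_j\subset B}(V_j-V_{j+1}).
\]
This sum telescopes. It is either zero or the difference of two observables $V_j$, both supported within distance $2\ell_i$ of $B$. By~\eqref{e:normp} and Proposition~\ref{p:ee},
\begin{equation}\label{e:YB}
\|Y_B\|_m\lesssim\sqrt p,\qquad\|P_{B^+}Y_B\|_m\lesssim\sqrt p/\ell_i .
\end{equation}
Let $\hat B$ be the parent of $B$. Then $B^+\subset\hat B^+$, and $Y_{\hat B}$ is the sum of $Y_B$ over its two children. Consequently
\[
V_1-V_k=\sum_{\text{level }i_*}(1-P_{B^+})Y_B+\sum_{i=5}^{i_*}\ \sum_{\text{level }i}(1-P_{\hat B^+})P_{B^+}Y_B+\sum_{\text{level }4}P_{B^+}Y_B .
\]
We pair this identity with $X$ and use~\eqref{e:dual} and~\eqref{e:YB}, with $I=\Lambda$ for the last sum. The enlarged cells of one level have bounded overlap. By the Cauchy--Schwarz inequality, the factors $e_I$ arising from level $i$ therefore sum to at most $C\sqrt{L/\ell_i}$. It follows that
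\[
|\langle V_1-V_k,X\rangle_m|\lesssim\sqrt{pL}\,\sum_{i=4}^{i_*}\sqrt{\frac{w(16\ell_i)}{\ell_i}}\lesssim\sqrt{pL}\,\Big(\sqrt{w(t)}+\sqrt{w(L)/t}\Big).
\]
In the last step we split the sum according to whether $16\ell_i\le t$. This proves~\eqref{e:moving}. Averaging it over $k$ with the weights $\kappa(B_k)$ and using~\eqref{e:V}, we obtain
\begin{equation}\label{e:V1}
|\langle V_1,X\rangle_m|\lesssim\big(p\,\Gamma_t(L)\big)^{1/2}.
\end{equation}

\textbf{Step 4.} Proof of~\eqref{e:goal}. \\

Let $\kappa$ be the derivative of $\mu_{\Lambda,q}(U)$ at $p$. By Lemma~\ref{l:taylor}, $|\mu_{\Lambda,p}(U)|\le C^r$ and $|\kappa|\le C^r/\sqrt p$. Put
\[
Y=U-\mu_{\Lambda,p}(U)-\kappa V_1 .
\]
The constant is orthogonal to $X$, and $\kappa V_1$ is controlled by~\eqref{e:V1}. The operator $Y$ is supported on the first $r'=\max(r,2\ell_0)$ sites, it satisfies $|Y|_p\le C^r$, and $\mu_{\Lambda,q}(Y)$ vanishes to second order at $p$.

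Let $I_i$ consist of the first $2^ir'$ sites, for $1\le i\le n$, where $n$ is maximal with $|I_n|\le L/2$. By Proposition~\ref{p:ee}, $\|P_{I_i}Y\|_m\le C^r/|I_i|$. We write
\[
Y=(1-P_{I_1})Y+\sum_{i<n}(1-P_{I_{i+1}})P_{I_i}Y+P_{I_n}Y .
\]
By~\eqref{e:dual}, each of these $O(\log L)$ terms contributes at most $C^r\sqrt{w(L)}$ to $|\langle Y,X\rangle_m|$. This proves~\eqref{e:goal}. \qed

\section{Spectral gap: proof of Theorem~\ref{t:gap}}\label{s:gap}

We need two more statements. The first follows the strategy of~\cite{BC25}, where the corresponding forms are compared in the non-conservative case.

\begin{lemma}\label{l:compare}
Under \textup{(L)} and \textup{(G)}, $\cD(X)\lesssim\cE(X)$ for all $X$.
\end{lemma}

\begin{lemma}\label{l:test}
Assume \textup{(L)}. For $L$ large and $1\le m\le L/2$, there is a neutral $X$ with $\rho_{\Lambda,m}(X)=0$, $\|X\|_m^2\gtrsim m$ and $\cE(X\Pi_m)\lesssim Z_\Lambda(m)\,m/L^2$.
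\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
The lower bound follows from Theorem~\ref{t:poincare} and Lemma~\ref{l:compare}. For large $L$, the upper bound follows from Lemma~\ref{l:test} and the exchange of particles and holes. For bounded $L$ it follows from~\eqref{e:form} and Lemma~\ref{l:cut}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:davies}]
This is a limiting case of the monotonicity observed in~\cite{SSSAR26}, and we include the short argument. The Dirichlet form of $\cL_D$ is
\[
\cE_D(X)=\tfrac12\sum_{a,\nu}\gamma_D(\nu)e^{\nu/2}\|[A_{a,\nu},X]\|^2 .
\]
Take the Gaussian weight in~\eqref{e:form}, and average $\cE(X(s))$ over $s\in[0,T]$. As $T\to\infty$, the cross terms between different frequencies vanish. The limit is $c\sum_{a,\nu}e^{-\nu^2/4}\|[A_{a,\nu},X]\|^2\lesssim\cE_D(X)/\gamma_0$. The map $X\mapsto X(s)$ preserves the sector, the mean and the norm. So the claim follows from Theorem~\ref{t:gap}.
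\end{proof}

\subsection{Proof of Lemma~\ref{l:compare}}

\

\textbf{Step 1.} Small quasi-local errors. \\

Let $I_{a,d}$ be the $d$-neighborhood of the interval supporting $A_a$. Suppose that $Q_a=\sum_dQ_{a,d}$, where $Q_{a,d}$ is neutral, is supported on $I_{a,d}$, and has $\|Q_{a,d}\|_\infty\le\tau M^{-d}$. Since $Q_{a,d}$ commutes with $\cK_{I_{a,d}}$, Lemma~\ref{l:cut}(i), Lemma~\ref{l:local} and Theorem~\ref{t:poincare} give
\[
\|[Q_{a,d},X]\|=\|[Q_{a,d},X-P_{I_{a,d}}X]\|\le\tau\,C^{d+1}M^{-d}\,\cD_{I_{a,d}}(X)^{1/2}.
\]
By (L), $\sum_a\cD_{I_{a,d}}\lesssim(d+1)\cD$. We fix a large uniform $M$. Then Minkowski's inequality yields
\begin{equation}\label{e:small}
\sum_a\|[Q_a,X]\|^2\lesssim\tau^2\,\cD(X).
\end{equation}

\textbf{Step 2.} Approximation by filtered operators. \\

Choose $u\in C_c^\infty(\mathbb R)$ and a Schwartz function $v$ with compactly supported Fourier transform, both of integral one. Put $u_\tau=\tau^{-1}u(\cdot/\tau)$, $v_\tau=\tau^{-1}v(\cdot/\tau)$ and $k_\tau=c_\tau\,u_\tau*(v_\tau f)$. The constant $c_\tau$ is chosen so that $\int k_\tau=1$, and it tends to $1/f(0)$ as $\tau\to0$. Write $Q^\tau=\int k_\tau(t)Q(t)\,dt$. Both
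\[
A_a^\tau\qquad\text{and}\qquad[H,A_a]^\tau=i\int k_\tau'(t)A_a(t)\,dt
\]
have the form $\iint b(\omega,t)\hat A_a(\omega)(t)\,d\omega\,dt$, where $b$ is bounded, has compact support and depends only on $\tau$. The weight in~\eqref{e:form} is bounded below on compact sets. By the Cauchy--Schwarz inequality,
\[
\sum_a\big(\|[A_a^\tau,X]\|^2+\|[[H,A_a]^\tau,X]\|^2\big)\le C_\tau\,\cE(X).
\]

Let $Q$ be $A_a$ or $[H,A_a]$. Then $Q(t)-Q=i\int_0^t[H,Q](s)\,ds$, where $[H,Q]$ is neutral and has uniformly bounded norm and support. By Lemma~\ref{l:lr}, $Q^\tau-Q$ has a decomposition as in Step 1, with $\tau$ replaced by
\[
C\int|k_\tau(t)|\,|t|\,e^{C|t|}\,dt\lesssim\tau .
\]
Here we used that $f(t)e^{C|t|}$ is bounded. Now (G), the Leibniz rule, Lemma~\ref{l:cut}(i) and~\eqref{e:small} give
\[
\cD(X)\lesssim\sum_a\big(\|[A_a,X]\|^2+\|[[H,A_a],X]\|^2\big)\lesssim C_\tau\,\cE(X)+\tau^2\,\cD(X).
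\]
Choosing $\tau$ small finishes the proof. \qed

\subsection{Proof of Lemma~\ref{l:test}}

Divide $\Lambda$ into consecutive intervals $I_1,I_2,I_3$ of nearly equal length. Let $u_x$ equal $0$ on $I_1$ and $1$ on $I_3$, and interpolate linearly on $I_2$. Put $X_0=\sum_xu_xn_x$ and $X=X_0-\rho_{\Lambda,m}(X_0)$.

Let $Q$ be neutral and supported on an interval $S$ of $r$ sites. Since $Q$ commutes with $N_S$, the operator $Y=[Q,X]$ has $\|Y\|_\infty\lesssim r^2\|Q\|_\infty/L$. Both $Y$ and $Y^*$ annihilate the states in which $S$ is empty. Hence, by~\eqref{e:fe2},
\begin{equation}\label{e:comm}
\rho_{\Lambda,m}(Y^*Y+YY^*)\le2\|Y\|_\infty^2\,\rho_{\Lambda,m}(N_S)\lesssim r^5\|Q\|_\infty^2\,m/L^3 .
\end{equation}
By Lemma~\ref{l:lr}, $A_a(t)$ is a sum over $d$ of neutral terms supported on $I_{a,d}$, with norms at most $C\min(1,e^{C|t|-d})$. So~\eqref{e:amgm} and~\eqref{e:comm} give $\|[A_a(t),X]\|_m\lesssim(1+|t|)^4\sqrt{m/L^3}$. Inserting this in~\eqref{e:form} proves the bound on $\cE$.

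In an eigenbasis of $H$, the inequality $1/\cosh(\nu/2)\ge1-\nu^2/8$ gives
\[
\|X\|_m^2\ge\rho_{\Lambda,m}(X^2)-\tfrac18\rho_{\Lambda,m}\big([H,X]^*[H,X]\big).
\]
By~\eqref{e:comm} and the triangle inequality, the last term is $O(m/L)$. It remains to show that $\rho_{\Lambda,m}(X^2)\gtrsim m$.

For bounded $m$, Lemma~\ref{l:cut}(iv) shows that the law of the occupation numbers is comparable to the uniform law, for which the claim is elementary. For large $m$, cut between the three intervals. Given the configuration in $I_2$, the event $\{|X_0-y|\le1,\ N=m\}$ allows at most three values of $(N_{I_1},N_{I_3})$. By Lemma~\ref{l:llt}, each has probability $O(1/m)$ under $\mu'_{\Lambda,p}$, while $\mu_{\Lambda,p}(\Pi_m)\gtrsim m^{-1/2}$. By Lemma~\ref{l:cut}(iii), it follows that $\rho_{\Lambda,m}(|X_0-y|\le1)\lesssim m^{-1/2}$ for all $y\in\mathbb R$. This implies the claim. \qed

\appendix

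\section{Locality estimates for quantum spin chains}\label{a:known}

We state the three locality results that are used without proof. They hold for every Hamiltonian~\eqref{e:H}, and neutrality plays no role in them. Let $Q$ be supported on an interval $S$ of $r$ sites, let $S_d$ be the $d$-neighborhood of $S$ in $\Lambda$, and put $Q^d(s)=e^{sH_{S_d}}Qe^{-sH_{S_d}}$.

\begin{lemma}[Araki~\cite{Ara69}; see also~\cite{BCP22}]\label{l:araki}
For $s\in\mathbb C$ with $|s|\le1$ and $d\ge1$,
\[
\|Q^0(s)\|_\infty\le C^r\|Q\|_\infty,\qquad\|Q^d(s)-Q^{d-1}(s)\|_\infty\le C^r\varepsilon_d\|Q\|_\infty .
\]
\end{lemma}

\begin{lemma}[Lieb--Robinson bound~\cite{LR72}]\label{l:lr}
For every $M>1$ there is $C_M=C_M(R,J)$ such that for $t\in\mathbb R$ and $d\ge1$,
\[
\|Q^d(it)-Q^{d-1}(it)\|_\infty\le C_M\,r\,e^{C_M|t|}M^{-d}\|Q\|_\infty .
\]
\end{lemma}

\begin{lemma}[Corollary I.2 in~\cite{BC25}]\label{l:cluster}
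Let $a>0$ and $q\in[a,1-a]$. There are $C_a,c_a>0$, depending only on $R$, $J$ and $a$, such that for $Q$ and $Q'$ supported on intervals at distance $d$,
\[
|\mu_{\Lambda,q}(QQ')-\mu_{\Lambda,q}(Q)\mu_{\Lambda,q}(Q')|\le C_ae^{-c_ad}\|Q\|_\infty\|Q'\|_\infty .
\]
\end{lemma}

In~\cite{BC25} the last result is stated for Gibbs states of finite nearest-neighbor chains with bounded interactions, not necessarily translation invariant. It applies to $H-N\log\frac q{1-q}$ after grouping $R$ consecutive sites into one.

\end{document}
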